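\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mn}{\mathsf{min}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.}\ }

\title{Sharp Thresholds for the Number of Quantifiers\\ Needed to Define Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta showed that $(1+o(1))\,n/\log n$ first-order quantifiers are necessary and sufficient to define all Boolean functions on $n$-bit strings. We locate the threshold. Let $N_k=2\,k!/(\ln\frac32)^{k+1}$. If $N_k\ge(1+\eps)2^n$ and $n$ is large, then every Boolean function on $n$ bits is defined by a sentence with $k$ quantifiers and prefix $\exists^*\forall^*\exists$. If $N_k\le(1-\eps)2^n$, then almost no function is definable with $k$ quantifiers. This gives the worst-case number of quantifiers exactly for a set of $n$ of density one, and to within one for all large $n$. For sparse functions, we lower the known bound of $(1+\eps)\log n+O(1)$ to the optimal $\log n+O(1)$, and we extend this bound to all of $\mathsf{AC}^0$. We also find the asymptotic answer for every intermediate number of accepted strings.
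\end{abstract}

\section{Introduction}\label{sec:intro}

The number of quantifiers in a first-order (FO) sentence was proposed as a complexity measure by Immerman~\cite{Imm81}, who related it to space complexity on ordered structures and characterized it by a two-player game. The game reappeared, under the name \emph{multi-structural game}, in the work of Fagin, Lenchner, Regan and Vyas~\cite{FLRV}. Subsequent papers treated trees and connectivity~\cite{FLVW}, variants of the game~\cite{Beyond}, and bounded-variable logics~\cite{VS}. For binary strings, the best bounds we know of are due to Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta~\cite{CFIKLS}; see also the earlier manuscript~\cite{PP}. Those bounds leave a factor of $1+\eps$ undetermined. Here we ask for the number of quantifiers itself.

\topic{Boolean Functions}
A sentence \emph{defines} $f\colon\{0,1\}^n\to\{0,1\}$ if, among the $n$-bit strings, it holds exactly on $f^{-1}(1)$. Let $Q(f)$ be the least number of quantifiers in such a sentence. Let $Q(n)$ be the maximum of $Q(f)$ over all $f$, and let $Q(n,M)$ be the maximum over those $f$ with $|f^{-1}(1)|\le M$. The main results of~\cite{CFIKLS} are that, for large $n$,
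\[
\frac{n}{\log n}\le Q(n)\le(1+\eps)\frac{n}{\log n}+O_\eps(1),
\qquad
Q(n,n^c)\le(1+\eps)\log n+O_{c,\eps}(1),
\]
and that about $\log n$ quantifiers can be necessary for a sparse function. To state our first result, put
\[
\rho=\ln\tfrac32=0.405\ldots,\qquad N_k=\frac{2\,k!}{\rho^{\,k+1}},\qquad \kappa(n)=\min\{k: N_k\ge 2^n\}.
\]

\begin{mainthm}\label{thm:A}
Fix $0<\eps<1$. The following hold for all sufficiently large $n$ and all $k$.
\begin{enumerate}
\item If $N_k\ge(1+\eps)2^n$, then every Boolean function on $n$-bit strings is defined by a sentence with $k$ quantifiers and a prefix of the form $\exists^*\forall^*\exists$.
\item If $N_k\le(1-\eps)2^n$, then at most a $2^{-\eps 2^n/2}$ fraction of these functions can be defined with $k$ quantifiers, whatever the prefix.
\end{enumerate}
\end{mainthm}

One more quantifier multiplies $N_k$ by $(k+1)/\rho$, so the window that Theorem~\ref{thm:A} leaves open is much narrower than one quantifier.

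\begin{corollary}\label{cor:exact}
\leavevmode
\begin{enumerate}
\item For all large $n$, we have $|Q(n)-\kappa(n)|\le1$. In particular,
\[
Q(n)=\frac{n}{\log n-\log\log n-\log(e\rho)+o(1)}.
\]
\item For all but $O(x/\log x)$ of the integers $n\le x$, we have $Q(n)=\kappa(n)$, and all but a $2^{-2^n/8}$ fraction of the functions on $n$ bits satisfy $Q(f)=\kappa(n)$.
\item For a set of $k$ of density one, the largest $n$ with $Q(n)\le k$ is $\lfloor\log N_k\rfloor$.
\end{enumerate}
\end{corollary}

Thus $Q(n)$ exceeds $n/\log n$ by $(1+o(1))\,n\log\log n/\log^2 n$, and the $\eps$ in the earlier upper bound for $Q(n)$ cannot simply be dropped. For sparse functions it can.

\begin{mainthm}\label{thm:B}
There is an absolute constant $C_0$ such that, for every integer $c\ge1$ and all $n$ sufficiently large in terms of $c$,
\[
\log n+c-2\log c-4\;\le\; Q(n,n^c)\;\le\;\log n+c+C_0 .
\]
\end{mainthm}

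The method also gives $\log n+O(1)$ quantifiers for every family in nonuniform $\mathsf{AC}^0$ (Corollary~\ref{cor:ac0}), and it covers the whole range between the two regimes.

\begin{mainthm}\label{thm:C}
As $n\to\infty$, uniformly for $4\le M\le 2^n$,
\[
Q(n,M)=(1+o(1))\max\Bigl\{\log n,\ \frac{\log M}{\log\log M}\Bigr\}.
\]
\end{mainthm}

Theorem~\ref{thm:A} combines Theorems~\ref{thm:arb-upper} and~\ref{thm:arb-lower}, and Theorem~\ref{thm:B} combines Theorems~\ref{thm:sparse-upper} and~\ref{thm:sparse-lower}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:range}.

\topic{Claims and Challenges}
The sentences of~\cite{CFIKLS} first name the input by the relative order of some variables, and then verify the name with further quantifiers. The two costs add up. We keep their naming device, their technique of \emph{parallel play}, and their formulas for lengths, but we make the same quantifiers serve both purposes. A move makes a claim about the input, and the opponent may either challenge it or accept it and make a further claim, as in alternating computation~\cite{CKS}. A challenge uses up only a negligible share of the available moves, so verification becomes almost free.

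For Theorem~\ref{thm:A} even the last quantifier must carry information at the full rate. We arrange that it has exactly one relevant element to find. This step is in the spirit of Lupanov's use of Hamming spheres~\cite{Lup58}, and the result parallels his theorem that formulas of depth three are asymptotically optimal~\cite{Lup61}. Our lower bounds refine the Riordan--Shannon style count~\cite{RS} used in~\cite{CFIKLS}.

\topic{Outline of the Paper}
Section~\ref{sec:prelims} fixes notation and counts types. Section~\ref{sec:parallel} restates parallel play as a calculus of formulas, and Section~\ref{sec:orders} applies it to positions in a linear order. Sections~\ref{sec:sparse} and~\ref{sec:arbitrary} treat sparse and arbitrary functions; the latter uses only Section~\ref{sec:prelims} and Lemma~\ref{lem:parallel}. Section~\ref{sec:conclusion} lists what remains open. Two routine calculations are in the appendix.

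\section{Preliminaries}\label{sec:prelims}

We write $\log$ for the base-$2$ logarithm and $[t]$ for $\{1,\dots,t\}$. Subscripts on $O(\cdot)$ list the parameters on which the constant depends.

\topic{Strings and Formulas}
As in~\cite{CFIKLS}, a string $w\in\{0,1\}^n$ with $n\ge2$ is a structure with universe $[n]$, the order $<$, the predicate $S=\{i:w_i=1\}$, and constants $\mn=1$ and $\mx=n$. Equality is available. The connectives are $\neg,\wedge,\vee$, with $\to$ as an abbreviation, so passing to prenex form preserves the number of quantifiers. Dummy quantifiers can always be added. Equivalence of formulas means equivalence on $n$-bit strings, for the $n$ under discussion.

\topic{Boards and Types}
A \emph{board} is a string together with values for some variables $x_1,\dots,x_k$, which we picture as pebbles. Its \emph{anchors} are the positions occupied by $\mn$, $\mx$ or a pebble. If there are $j$ anchors, the positions strictly between consecutive anchors form $j-1$ \emph{gaps}, some of which may be empty. The \emph{order type} of a board records the relations $<$ and $=$ among $\mn,\mx,x_1,\dots,x_k$. Its \emph{type} also records the letters on the anchors. The quantifier-free formulas express exactly the unions of types.

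Let $P(k,j)$ be the number of order types of $k$ variables with $j$ anchors, over strings of all lengths. The number of types is $T(k)=\sum_jP(k,j)2^j$. A prenex sentence is determined by its prefix and a set of types, so
\begin{equation}\label{eq:crude}
\text{at most $2^{k+T(k)}$ functions on $n$ bits are definable with $k$ quantifiers.}
\end{equation}
A type with $j$ anchors can be extended by one more variable in $3j-2$ ways. There are $j$ \emph{old} extensions, which put it on an anchor, and $2(j-1)$ \emph{new} extensions, which choose a gap and a letter. Let $T'(k)$ count the types of $x_1,\dots,x_k$ that are new extensions of a type of $x_1,\dots,x_{k-1}$. The next lemma, proved in the appendix, explains where $N_k$ comes from.

\begin{lemma}\label{lem:types}
As $k\to\infty$, we have $T(k)\sim 3\,k!/\rho^{k+1}$ and $T'(k)\sim N_k$.
\end{lemma}

\topic{Linear Orders}
We quote two known results. The \emph{length} of a finite linear order is its size minus one.

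\begin{theorem}[Alternation Theorem, \cite{CFIKLS}]\label{thm:alt}
For every $\ell\ge1$ there is a prenex sentence over $<,\mn,\mx$, with a strictly alternating prefix of at most $\log\ell+2$ quantifiers, which holds in a linear order of positive length if and only if that length is at most $\ell$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6]{Libkin}}]\label{thm:ef}
Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game on any two finite linear orders with at least $2^q$ elements each.
\end{theorem}

\section{Parallel Play}\label{sec:parallel}

We work with formulas throughout. In that language, the Generalized Parallel Play Lemma of~\cite{CFIKLS} takes the following form.

\begin{lemma}[Parallel Play]\label{lem:parallel}
Let $\gamma_1,\dots,\gamma_t$ be mutually exclusive quantifier-free formulas, and let $\varphi_1,\dots,\varphi_t$ be prenex formulas with a common prefix. Then $\bigvee_i(\gamma_i\wedge\varphi_i)$ and $\bigwedge_i(\gamma_i\to\varphi_i)$ are equivalent to prenex formulas with that prefix.
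\end{lemma}

\begin{proof}
Rename bound variables so that $\varphi_i=\Pi\psi_i$ for a single prefix $\Pi$ on fresh variables. The values of the free variables make at most one $\gamma_i$ true. Hence $\Pi\bigvee_i(\gamma_i\wedge\psi_i)$ and $\Pi\bigwedge_i(\gamma_i\to\psi_i)$ are as required.
\end{proof}

Let $\Ex_k$ be the class of formulas equivalent to a prenex formula with a strictly alternating prefix of length $k$ that starts with $\exists$. Define $\Al_k$ in the same way with $\forall$. Dummy quantifiers give $\Ex_k\cup\Al_k\subseteq\Ex_{k+1}\cap\Al_{k+1}$. Let $\|\varphi\|$ be the least $k$ with $\varphi\in\Ex_k\cap\Al_k$.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item $\|\neg\varphi\|=\|\varphi\|$, and $\|\exists x\,\varphi\|,\|\forall x\,\varphi\|\le\|\varphi\|+2$.
\item If the $\gamma_i$ are mutually exclusive and quantifier-free, then $\|\bigvee_i(\gamma_i\wedge\varphi_i)\|\le\max_i\|\varphi_i\|$.
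\item $\|\varphi\wedge\psi\|,\|\varphi\vee\psi\|\le\max\{\|\varphi\|,\|\psi\|\}+2$.
\item Let $\ell\ge1$, and let $I$ be an interval of integers, possibly unbounded, whose finite endpoints lie in $[0,\ell]$. Then ``$y-x\in I$'' is expressed by a formula $\varphi$ with $\|\varphi\|\le\log\ell+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate, and part 2 is Lemma~\ref{lem:parallel}. For part 3, write $\varphi\wedge\psi$ as $\forall v\,((v=\mn\wedge\varphi)\vee(v\ne\mn\wedge\psi))$, and dualize for $\vee$. For part 4 it now suffices to express $y-x\le a$ for $-1\le a\le\ell$. This needs no quantifiers if $a\le0$. For $a\ge1$, it is true when $y\le x$. When $x<y$, use the sentence of Theorem~\ref{thm:alt} relativized to $[x,y]$, with $x$ and $y$ in place of $\mn$ and $\mx$. Relativization does not change the prefix.
\end{proof}

\section{Linear Orders}\label{sec:orders}

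This section gives two ways of moving numerical information into the type, where it can be used at no cost.

\subsection{Reading Positions}

Verifying the position of a pebble costs about $\log n$ quantifiers, but announcing it is much cheaper. We announce it digit by digit in the factorial number system. Each digit costs $O(1)$ quantifiers, while the cost of a challenge falls faster and faster.

\begin{lemma}[Reading Lemma]\label{lem:read}
Let $\bar y=(y_1,\dots,y_d)$. For each $\bar p\in[n]^d$, let $\theta_{\bar p}$ be a formula, possibly with other free variables, such that $\|\theta_{\bar p}\|\le K$. Then there is a formula $\Theta$ that agrees with $\theta_{\bar p}$ on every board with $\bar y=\bar p$, for all $\bar p$, and satisfies
\[
\|\Theta\|\le\max\Bigl\{\log n,\ K+O_d\Bigl(\frac{\log n}{\log\log n}\Bigr)\Bigr\}+O_d(1).
\]
\end{lemma}

\begin{proof}
Let $t$ be least with $t!\ge n$, so that $t\le n$ and $t=O(\log n/\log\log n)$. Put $\ell_s=\lceil n/s!\rceil$. Then $\ell_1=n$, $\ell_t=1$, and $\ell_{s+1}\le\ell_s\le(s+1)\ell_{s+1}$. For $s=t,t-1,\dots,1$ and $\bar p\in[n]^d$, we build a formula $\Theta_{s,\bar p}(z_1,\dots,z_s,\bar u)$ that has the truth value required of $\Theta$ whenever
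\begin{equation}\label{eq:inv}
z_i=i\ \ (i\le s),\qquad \bar u=\bar p,\qquad 0\le y_a-u_a<\ell_s\ \ (a\le d).
\end{equation}
For $s=t$, condition~\eqref{eq:inv} forces $\bar y=\bar p$, and we take $\Theta_{t,\bar p}=\theta_{\bar p}$. For $s<t$, let $\Theta_{s,\bar p}$ be
\[
\exists z_{s+1}\,\exists\bar v\,\exists\bar u'\ \bigvee_{\bar\imath}\Bigl[z_1<\dots<z_{s+1}\ \wedge\ \bigwedge_{a\le d}v_a=z_{i_a+1}\ \wedge\ \chi_{\bar\imath}\ \wedge\ \Theta_{s+1,\,\bar p+\ell_{s+1}\bar\imath}(z_1,\dots,z_{s+1},\bar u')\Bigr].
\]
Here $\bar\imath$ ranges over the vectors in $\{0,\dots,s\}^d$ with $i_a\ell_{s+1}<\ell_s$ and $p_a+i_a\ell_{s+1}\le n$ for all $a$. The formula $\chi_{\bar\imath}$ says that
\[
z_{s+1}-z_s=1,\qquad u'_a-u_a=i_a\ell_{s+1},\qquad 0\le y_a-u'_a<\ell_{s+1}\qquad(a\le d).
\]
Under~\eqref{eq:inv}, exactly one choice of $z_{s+1},\bar v,\bar u',\bar\imath$ satisfies the first three conjuncts, namely the one with $i_a=\lfloor(y_a-u_a)/\ell_{s+1}\rfloor$. That choice satisfies~\eqref{eq:inv} for $s+1$. So $\Theta_{s,\bar p}$ is correct.

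The first two conjuncts are quantifier-free, and they are mutually exclusive as $\bar\imath$ varies. With $K_s=\max_{\bar p}\|\Theta_{s,\bar p}\|$, Lemma~\ref{lem:rules} therefore gives $K_s\le\max\{K_{s+1},\log\ell_s\}+B$ for some $B=O_d(1)$. For $s<t$ we have $\ell_s\le2n/s!$, so
\[
K_1\le\max\Bigl\{K+Bt,\ \log n+1+\sup_{s\ge1}\,(Bs-\log s!)\Bigr\}.
\]
The supremum is $O_d(1)$. Let $\Theta$ be $\Theta_{1,(1,\dots,1)}$ with $\mn$ substituted for $z_1$ and for every $u_a$.
\end{proof}

A \emph{numerical predicate} is an arbitrary relation on positions that depends only on $n$. It is known that $\mathsf{BIT}$ can be eliminated with $O(\log n)$ quantifiers~\cite{Imm99,FLVW}, and~\cite{CFIKLS} asks about the effect of such predicates. For sentences of bounded size, the Reading Lemma gives a sharp answer.

\begin{corollary}\label{cor:ac0}
A sentence with $d$ quantifiers and arbitrary numerical predicates is equivalent on $n$-bit strings to a sentence with $\log n+O_d(1)$ quantifiers and no such predicates. Hence every family in nonuniform $\mathsf{AC}^0$ is definable with $\log n+O(1)$ quantifiers.
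\end{corollary}

\begin{proof}
Write the sentence as $\Pi\psi(\bar y)$ with $\psi$ quantifier-free. Obtain $\theta_{\bar p}$ from $\psi$ by replacing each numerical atom with its truth value at $\bar p$. Then $\Pi\Theta$ is as required, by Lemma~\ref{lem:read} with $K=0$. Every family in nonuniform $\mathsf{AC}^0$ is defined by one FO sentence with numerical predicates~\cite{GL,Imm87}.
\end{proof}

\subsection{Decision Trees}

A \emph{decision tree of arity $h$} is a finite rooted tree in which each inner node has at most $h$ children, each leaf is labelled true or false, and each edge carries a formula, called a \emph{test}. On every board, exactly one of the tests from a given inner node to its children must hold. Following the true tests from the root computes a property of boards. We show that each level costs only one quantifier.

\begin{lemma}\label{lem:tree}
Suppose a decision tree has arity $h<n$ and depth $D$, and all its tests satisfy $\|\chi\|\le K$. Then its property is expressed by a formula $\varphi$ with $\|\varphi\|\le K+D+2h+3$.
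\end{lemma}

\begin{proof}
Let $\Delta$ say that the fresh variables $z_0,\dots,z_h$ are distinct, and let $\varphi_\nu$ express the property computed from node $\nu$. We claim that if $\nu$ has height at most $t$ and $\|\chi\|\le K$, then
\[
\Delta\wedge\chi\wedge\varphi_\nu\in\Al_{K+t}\qquad\text{and}\qquad\Delta\wedge(\neg\chi\vee\varphi_\nu)\in\Ex_{K+t}.
\]
This is clear for a leaf. If $\nu$ has children $\nu_1,\nu_2,\dots$ with tests $\chi_1,\chi_2,\dots$, then the two formulas are equivalent to
\begin{gather*}
\forall v\,\Bigl[\Delta\wedge(v=z_0\to\chi)\wedge\bigwedge_{i\ge1}\bigl(v=z_i\to(\neg\chi_i\vee\varphi_{\nu_i})\bigr)\Bigr],\\
\exists v\,\Bigl[\Delta\wedge\Bigl((v=z_0\wedge\neg\chi)\vee\bigvee_{i\ge1}\bigl(v=z_i\wedge\chi_i\wedge\varphi_{\nu_i}\bigr)\Bigr)\Bigr].
\end{gather*}
The guards $\neg\Delta$ and $\Delta\wedge v=z_i$ are mutually exclusive. By induction and Lemma~\ref{lem:parallel}, the brackets lie in $\Ex_{K+t-1}$ and $\Al_{K+t-1}$ respectively, which proves the claim. Now take $\varphi=\exists z_0\cdots\exists z_h\,(\Delta\wedge\varphi_{\mathrm{root}})$.
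\end{proof}

\section{Sparse Functions}\label{sec:sparse}

\subsection{Upper and Lower Bounds}

Relative order stores few bits per pebble when there are few pebbles. We therefore name an accepted string by the \emph{distances} between pebbles, and read the name only afterwards.

\begin{proposition}\label{prop:registers}
Let $n$ be large and put $h=\lceil\log n/\log\log n\rceil$. If $r,b$ are positive integers with $r2^b<n$ and $M\le2^{rb}$, then
\[
Q(n,M)\le r+\max\Bigl\{\log n,\ b+2r+\frac{rb}{\log h}+O(h)\Bigr\}+O(1).
\]
\end{proposition}

\begin{proof}
Let $\mathcal A\subseteq\{0,1\}^n$ have at most $M$ elements, and give them distinct names in $[2^b]^r$. Put $x_0=\mn$ and $\delta_i=x_i-x_{i-1}$. For $p\in[n]$, let $\theta_p(\bar x,y)$ say that $(\delta_1,\dots,\delta_r)$ is the name of a string $a\in\mathcal A$ and that the letter at $y$ equals $a_p$.

A decision tree of arity $h$ computes $\theta_p$. For each $i$, it first asks whether $\delta_i$ is below, inside or above $[2^b]$. If it is inside, the tree finds $\delta_i$ by $\lceil b/\log h\rceil$ further questions, each cutting the current range into at most $h$ nearly equal intervals. (The first and last interval are extended to infinity, so that exactly one test always holds.) Finally it asks for the letter at $y$. By Lemmas~\ref{lem:rules} and~\ref{lem:tree},
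\[
\|\theta_p\|\le b+2r+rb/\log h+O(h).
\]

Let $\Theta$ be given by Lemma~\ref{lem:read} with $d=1$, and consider $\exists x_1\cdots\exists x_r\,\forall y\,\Theta$. If it holds in $w$, then the $\delta_i$ name a string of $\mathcal A$ that agrees with $w$ everywhere. Conversely, every name can be realized, because $r2^b<n$. So the sentence defines $\mathcal A$.
\end{proof}

\begin{theorem}[Sparse Functions --- \emph{Upper Bound}]\label{thm:sparse-upper}
There is an absolute constant $C_0$ such that $Q(n,n^c)\le\log n+c+C_0$ for every integer $c\ge1$ and all $n$ large in terms of $c$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:registers} with $r=c+1$ and $b=\lceil\frac{c}{c+1}\log n\rceil$. The second entry of the maximum is $(\frac{c}{c+1}+o(1))\log n$, which is below $\log n$ for large $n$.
\end{proof}

For the lower bound, we count what the first few pebbles can record once too few quantifiers remain to measure a long run of zeros.

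\begin{theorem}[Sparse Functions --- \emph{Lower Bound}]\label{thm:sparse-lower}
For every integer $c\ge1$ and all $n$ large in terms of $c$, we have $Q(n,n^c)\ge\log n+c-2\log c-4$. Also, $Q(n,1)\ge\log n-3$ for large $n$.
\end{theorem}

\begin{proof}
Let $W$ consist of the $n$-bit strings $0^{g_0}10^{g_1}1\cdots10^{g_c}$ with all $g_i\ge n/(2c+2)$. Then $|W|\le n^c$ and $|W|=\Omega_c(n^c)$. Put $q=\lfloor\log(n/(4c(c+1)))\rfloor$, so that $g_i\ge2c\,2^q$.

Place $c-1$ pebbles on a string of $W$. Call a position \emph{marked} if it is an anchor or carries a $1$. The positions strictly between two consecutive marked positions form a \emph{run}, which is \emph{long} if it has at least $2^q$ elements. The \emph{profile} of the board lists the marked positions in order, with their letters, pebbles and constants, together with the size of each run that is not long. Boards with equal profiles satisfy the same formulas of quantifier rank $q$. Indeed, Duplicator matches the marked positions and plays on each pair of runs separately, using Theorem~\ref{thm:ef} on the long ones.

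There are at most $2c+1$ marked positions, and hence at most $2c$ runs. Each block $0^{g_i}$ consists of at most $c$ marked positions and at most $c$ runs, so it contains a long run. Thus at most $c-1$ runs are not long, and there are only $O_c(n^{c-1})$ profiles.

A sentence with at most $c-1+q$ quantifiers can be written as $c-1$ quantifiers followed by a formula of rank $q$. Its behavior on $W$ is determined by those quantifiers and a set of profiles. So such sentences cut out at most $2^{O_c(n^{c-1})}<2^{|W|}$ subsets of $W$. Some subset of $W$ therefore needs at least $c+q\ge\log n+c-2\log c-4$ quantifiers.

When $c=1$, all strings of $W$ have the same profile. Defining just one of them then takes at least $q+1\ge\log n-3$ quantifiers.
\end{proof}

\subsection{The Whole Range}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Upper Bound:} Suppose first that $\log M\le\log n\,(\log\log n)^2$. Apply Proposition~\ref{prop:registers} with $b=\lceil\sqrt{\log n}\,\rceil$ and $r=\lceil(\log M)/b\rceil=o(\log n)$. This gives
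\[
Q(n,M)\le\max\{\log n,\ \log M/\log h\}+o(\log n).
\]
That is enough, because $\log h\sim\log\log n$ and $\log\log M\le(1+o(1))\log\log n$.

For larger $M$, we have $\log n=o(\log M/\log\log M)$, and we can name strings as in~\cite{CFIKLS}. Let $m$ be least with $m!\ge M$, so that $m\le n$ and $m\sim\log M/\log\log M$. Give each accepted string its own strict ordering of $x_1,\dots,x_m$. The formula $\theta_p$, saying that $\bar x$ names a string $a$ and that the letter at $y$ is $a_p$, is now quantifier-free. By Lemma~\ref{lem:read}, the sentence $\exists\bar x\,\forall y\,\Theta$ needs at most $m+\log n+O(1)$ quantifiers.

\textbf{Lower Bound:} Theorem~\ref{thm:sparse-lower} gives $Q(n,M)\ge\log n-3$, which suffices if $M\le n$. For $M>n$, put $k=Q(n,M)$. All $2^M$ subsets of a fixed set of $M$ strings are definable with $k$ quantifiers, so $k+T(k)\ge M$ by~\eqref{eq:crude}. Since $\log T(k)\sim k\log k$, we get $k\ge(1-o(1))\log M/\log\log M$.
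\end{proof}

\section{Arbitrary Functions}\label{sec:arbitrary}

\begin{theorem}[Arbitrary Functions --- \emph{Upper Bound}]\label{thm:arb-upper}
Fix $\eps>0$. If $n$ is large and $N_k\ge(1+\eps)2^n$, then every $f\colon\{0,1\}^n\to\{0,1\}$ is defined by a sentence of the form
\[
\exists x_1\cdots\exists x_m\,\forall y_1\cdots\forall y_L\,\exists z\ \psi,
\]
where $\psi$ is quantifier-free, $L=2\lceil\log n\rceil^3$ and $m=k-L-1$.
\end{theorem}

Nearly every one of the $T'(k)\sim N_k$ new extensions will have to store a value of $f$. Before giving the construction, we describe it as a game between a Prover, who places $\bar x$ and $z$, and a Refuter, who places $\bar y$.

Prover's pebbles cut the input $w$ into gaps, and their order type names a \emph{cell}, which describes almost all of $w$. Apart from the letters on the anchors, what remains unknown is a short \emph{address}. Prover must leave most gaps empty, and she must open $L+1$ \emph{holes} in places dictated by the address. Refuter may object that she has not done all this correctly, which he signals by $y_1=\mn$. Otherwise, he uses his $L$ pebbles to announce all but the last part of the address, and in doing so he fills the holes that could be confused with the last one. Prover then either exposes a false announcement or pebbles the last hole. In the latter case the type determines $w$.

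\subsection{Cells and Addresses}

We may assume that $k$ is least with $N_k\ge(1+\eps)2^n$, so that $k\sim n/\log n$. In the proof, \emph{anchor} and \emph{gap} always refer to the pebbles $\bar x$ alone. Put
\[
\lambda=\lceil\log n\rceil,\qquad L=2\lambda^3,\qquad Z=2\lambda^7,\qquad J=\{j: k/2\le j\le m+2\}.
\]
All asymptotic estimates are uniform in $j\in J$. Let $\Sigma$ be the set of sequences $\sigma=(\sigma_1,\dots,\sigma_L)$ of \emph{distinct} elements of $[3Z/2]$. Since $L^2=o(Z)$, we have $|\Sigma|\sim(3Z/2)^L$. Put
\[
s_0=\lceil\log|\Sigma|\rceil+\lambda=O(L\log\lambda),\qquad s_1=\dots=s_{L+1}=2\lambda,\qquad D=\sum_{i=0}^{L+1}s_i=O(\lambda^4).
\]

\topic{Layout}
For $j\in J$, put $V=\lfloor(j-2-D-L)/Z\rfloor$, so that $ZV=j-O(\lambda^7)$. From left to right, we divide the $j-1$ gaps of a board with $j$ anchors into:
\begin{itemize}
\item one \emph{header} gap;
\item $D$ \emph{display} gaps, grouped into \emph{fields} $0,\dots,L+1$, where field $i$ has $s_i$ gaps;
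\item $L$ \emph{home} gaps, indexed by $[L]$;
\item $ZV$ \emph{regular} gaps, indexed by $[Z]\times[V]$;
\item fewer than $Z$ \emph{idle} gaps.
\end{itemize}
The regular gap $(\zeta,v)$ is \emph{long} if $\zeta\le Z/\lambda$, and \emph{short} otherwise. Let $\Gamma$ be the set of short gaps, so that $|\Gamma|\sim ZV$. Put
\[
R=n-j-\lambda-D-(L+1).
\]
Fix integers $r_g\ge0$ for the long gaps $g$, as equal as possible and summing to $R$. There are $ZV/\lambda$ long gaps, so $r_g=O(\lambda n/j)=O(\lambda^2)$.

\topic{Codes}
Field $i$ will hold an element of $X_i$, where $X_0=\Sigma$, $X_1=\dots=X_L=[V]$ and $X_{L+1}=\Gamma$. In every case $2^{s_i}\ge n|X_i|$. So we can fix a family $\mathcal F_i$ of injections $X_i\to\{0,1\}^{s_i}$, called \emph{codes}, whose images cover $\{0,1\}^{s_i}$, with
\begin{equation}\label{eq:codes}
|\mathcal F_i|=\bigl\lceil2^{s_i}/|X_i|\bigr\rceil\le(1+1/n)\,2^{s_i}/|X_i|.
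\end{equation}

\topic{Cells}
A \emph{cell} $C$ consists of a number $j\in J$, a word $\eta\in\{0,1\}^\lambda$, a code $h_i\in\mathcal F_i$ for each field, and a word $u_g\in\{0,1\}^{r_g}$ for each long gap $g$. We put $u_g=\eta$ for the header gap, and we let $u_g$ be empty for home, short and idle gaps.

An \emph{address} consists of $\sigma\in\Sigma$, $v_1,\dots,v_L\in[V]$, $\gamma\in\Gamma$, and letters $\beta_1,\dots,\beta_{L+1}$. It assigns $L+1$ \emph{holes} to gaps, as follows.
\begin{itemize}
\item For $i\le L$, hole $i$ goes to the regular gap $(\sigma_i,v_i)$ if $\sigma_i\le Z$, and to home gap $i$ otherwise.
\item Hole $L+1$ goes to $\gamma$.
\end{itemize}
Since the $\sigma_i$ are distinct, no gap receives two of the holes $1,\dots,L$. The number of addresses is
\begin{equation}\label{eq:addresses}
2^{L+1}|\Sigma|\,V^L|\Gamma|\sim 2ZV\,(3ZV)^L\sim2j\,(3j)^L .
\end{equation}
A board with $j$ anchors \emph{fits} $C$ at this address if:
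\begin{enumerate}
\item every display gap contains exactly one letter, and the fields spell the words
\[
h_0(\sigma),\ h_1(v_1),\ \dots,\ h_L(v_L),\ h_{L+1}(\gamma);
\]
\item every other gap $g$ consists of the letters $\beta_i$ of the holes assigned to it, in increasing order of $i$, followed by $u_g$.
\end{enumerate}
We identify a hole with the position of its letter. For every address, the prescribed gap sizes add up to $\lambda+D+R+L+1=n-j$, as they must. A board fits $C$ at no more than one address. Conversely, the cell, the address and the letters on the anchors determine the string.

\begin{lemma}[Covering Lemma]\label{lem:cover}
There is a set $\mathcal C$ of cells, and there are distinct order types $\pi_C$ of $x_1,\dots,x_m$ for $C\in\mathcal C$, such that $\pi_C$ has as many anchors as $C$ prescribes and the following holds. Every $n$-bit string can be pebbled so that, for some $C\in\mathcal C$, the board has order type $\pi_C$ and fits $C$.
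\end{lemma}

\begin{proof}
Fix $j\in J$ and $\eta\in\{0,1\}^\lambda$. Every string $w$ with $w_2\cdots w_{\lambda+1}=\eta$ can be cut by $j$ anchors so as to fit a cell with this $j$ and $\eta$. Indeed, the header and display gaps occupy fixed positions. Read the fields there, and choose codes and values that produce these words. The values fix the gaps of the holes, and hence the sizes of all gaps. The $\beta_i$ and $u_g$ can now be read off from $w$. Any order type with $j$ anchors can be realized on the chosen positions.

By~\eqref{eq:codes} and~\eqref{eq:addresses}, the number of cells with a given $j$ and $\eta$ is
\[
\nu_j=2^R\prod_i|\mathcal F_i|\le(1+o(1))\frac{2^{R+D}}{|\Sigma|V^L|\Gamma|}=(1+o(1))\frac{2^{n-\lambda}}{2^j\cdot2j\,(3j)^L}.
\]
We next show that
\begin{equation}\label{eq:capacity}
\sum_{j\in J}P(m,j)\,2^j\cdot2j\,(3j)^L\ge(1-o(1))N_k .
\end{equation}
A type of $m$ variables with $j$ anchors extends to at most $2(j+L)(3(j+L))^L$ of the types counted by $T'(k)$. For $j\in J$ this is $(1+o(1))\,2j(3j)^L$, because $L^2=o(k)$. For $j<k/2$ it is at most $(2k)^{L+1}$. By Lemma~\ref{lem:types}, all types with $j<k/2$ together contribute at most
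\[
T(m)(2k)^{L+1}=(1+o(1))\,T(k)\,(2\rho)^{L+1}=o(N_k),
\]
since $2\rho<1$. As $T'(k)\sim N_k$, this proves~\eqref{eq:capacity}.

Combining the two estimates and using $k=o(2^\lambda)$, we obtain
\[
\sum_{j\in J}\Bigl\lfloor\frac{P(m,j)}{\nu_j}\Bigr\rfloor\ge(1-o(1))\,2^{\lambda-n}N_k-k\ge(1+\eps-o(1))\,2^\lambda\ge2^\lambda .
\]
So we can assign to each $\eta$ a number $j(\eta)\in J$, using each $j$ at most $\lfloor P(m,j)/\nu_j\rfloor$ times. Let $\mathcal C$ consist of the cells with $j=j(\eta)$. At most $P(m,j)$ of them have $j$ anchors, so they can be given distinct order types.
\end{proof}

\subsection{Checking the Cell}

Fix $C\in\mathcal C$, and consider boards of order type $\pi_C$. On these boards, ``$y$ is the $i$th anchor'' and ``$y$ lies in gap $g$'' are quantifier-free conditions.

An \emph{objection} is a triple $\omega=(p,g,u)$, where $p$ assigns letters to some display gaps, $g$ is a gap, and $u$ is a word. It is \emph{upheld} if $u$ is a subsequence of the content of $g$, and no gap in the domain of $p$ contains a letter different from the one that $p$ assigns to it. The following objections are \emph{admissible}.
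\begin{description}
\item[(O1)] $p$ is empty, $g$ is a display gap, and $|u|=2$.
\item[(O2)] $p$ assigns to one field $i$ a word outside the image of $h_i$, $g$ is the header gap, and $u$ is empty.
\item[(O3)] $g$ is not a display gap, and $p$ assigns words $h_0(\sigma)$ and $h_{L+1}(\gamma)$ to fields $0$ and $L+1$. If $g$ is a regular gap $(\zeta,v)$ and $\zeta=\sigma_i$ for some (necessarily unique) $i$, then $p$ also assigns a word $h_i(v_i)$ to field $i$. It assigns nothing else. These data determine the number $\mu\le2$ of holes in $g$. We require that either $|u|=\mu+|u_g|+1$, or $|u|=\mu+|u_g|$ and $u$ does not end with $u_g$.
\end{description}

\begin{lemma}\label{lem:objections}
A board of order type $\pi_C$ fits $C$ if and only if no admissible objection is upheld.
\end{lemma}

\begin{proof}
Suppose the board fits $C$. Each display gap has exactly one letter, so in an upheld objection $p$ agrees with the true display. Then each of (O1)--(O3) contradicts the definition of fitting.

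Conversely, suppose no admissible objection is upheld. By (O1), each display gap has at most one letter. Let $p^*$ assign to each display gap its letter, or $0$ if it is empty. No restriction of $p^*$ is contradicted by a letter of the board. By (O2), $p^*$ therefore gives each field $i$ a word in the image of $h_i$. This defines $\sigma,v_1,\dots,v_L,\gamma$, and hence the number $\mu_g$ of holes in each gap $g$. By the first alternative of (O3), each gap $g$ outside the display has at most $\mu_g+|u_g|$ letters.

These upper bounds on the gap sizes add up to $n-j$, which is the total size of the gaps. So all of them are attained, and in particular no display gap is empty. By the second alternative of (O3), each gap $g$ outside the display ends with $u_g$. Its first $\mu_g$ letters define the $\beta_i$ of its holes, and the board fits $C$.
\end{proof}

In an admissible objection, $|u|=O(\lambda^2)$, so $|u|\le L/2$. Also, $p$ involves at most three fields. Hence the number of admissible objections is $2^{O(L\log\lambda)}$. This is less than $j^{L/2-1}=2^{\Omega(L\lambda)}$, so we can give each of them its own \emph{name}, a sequence of $L/2-1$ anchors.

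For $\omega=(p,g,u)$, let $H_\omega(\bar x,\bar y)$ say that:
\begin{itemize}
\item $y_1=\mn$, and $(y_2,\dots,y_{L/2})$ is the name of $\omega$;
\item $y_{L/2+1}<\dots<y_{L/2+|u|}$ lie in $g$ and spell $u$.
\end{itemize}
Let $\mathrm{Rebut}_\omega(\bar x,z)$ say that $z$ lies in a gap in the domain of $p$, and that its letter differs from the one assigned by $p$. Both formulas are quantifier-free. With $\omega$ ranging over the admissible objections, put
\[
\mathrm{Check}_C(\bar x)=\forall\bar y\ \bigwedge_\omega\bigl(H_\omega\to\exists z\,\mathrm{Rebut}_\omega\bigr).
\]
This says that no admissible objection is upheld. By Lemma~\ref{lem:objections}, it says that the board fits $C$.

\subsection{Looking Up the Value}

An \emph{announcement} $\xi=(\sigma,v_1,\dots,v_L,\beta_1,\dots,\beta_L)$ is an address without $\gamma$ and $\beta_{L+1}$. Since $ZV\le j-1$, we can fix an injection $\iota$ from $\{Z+1,\dots,3Z/2\}\times[V]\times\{0,1\}$ to the anchors other than $\mn$. Let $G_\xi(\bar x,\bar y)$ say that, for each $i\le L$:
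\begin{itemize}
\item if $\sigma_i\le Z$, then $y_i$ lies in the regular gap $(\sigma_i,v_i)$ and carries the letter $\beta_i$;
\item if $\sigma_i>Z$, then $y_i$ is the anchor $\iota(\sigma_i,v_i,\beta_i)$.
\end{itemize}
The formulas $G_\xi$ are mutually exclusive, and each implies $y_1\ne\mn$. Let $\mathrm{Lie}_\xi(\bar x,\bar y,z)$ say that at least one of the following holds.
\begin{description}
\item[(L1)] $z$ lies in a gap of one of the fields $0,\dots,L$, and its letter differs from the corresponding letter of $h_0(\sigma),h_1(v_1),\dots,h_L(v_L)$.
\item[(L2)] For some $i$ with $\sigma_i>Z$, $z$ lies in home gap $i$ and its letter is not $\beta_i$.
\item[(L3)] For some $i$ with $\sigma_i\le Z$, $z$ lies in the gap $(\sigma_i,v_i)$ and $z<y_i$.
\end{description}
Let $\mathrm{Accept}_\xi(\bar x,\bar y,z)$ say that $z$ lies in some short gap $\gamma$, that $z\notin\{y_1,\dots,y_L\}$, and that $f(w')=1$. Here $w'$ is the string determined by the cell $C$, the letters on the anchors, and the address formed from $\xi$, $\gamma$ and the letter at $z$. The type of $(\bar x,\bar y,z)$ determines all these data, so $\mathrm{Accept}_\xi$ is quantifier-free, as are $G_\xi$ and $\mathrm{Lie}_\xi$. Put
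\[
\mathrm{Look}_C(\bar x)=\forall\bar y\ \bigwedge_\xi\bigl(G_\xi\to\exists z\,(\mathrm{Lie}_\xi\vee\mathrm{Accept}_\xi)\bigr).
\]

\begin{lemma}\label{lem:look}
If a board on the string $w$ has order type $\pi_C$ and fits $C$, then $\mathrm{Look}_C$ holds if and only if $f(w)=1$.
\end{lemma}

\begin{proof}
Let $\xi^*$ be the announcement contained in the true address. Define $\bar y^*$ by putting $y_i^*$ on hole $i$ if $\sigma_i^*\le Z$, and on the anchor $\iota(\sigma_i^*,v_i^*,\beta_i^*)$ otherwise. Each hole $i\le L$ is the first element of its gap. So $\bar y^*$ satisfies $G_{\xi^*}$, and no $z$ then satisfies $\mathrm{Lie}_{\xi^*}$.

Conversely, suppose that $\bar y$ satisfies $G_\xi$ and that no $z$ satisfies $\mathrm{Lie}_\xi$. By (L1) and the injectivity of the codes, $\sigma$ and the $v_i$ are the true ones. If $\sigma_i>Z$, then $\beta_i$ is the true letter by (L2). If $\sigma_i\le Z$, then by (L3) $y_i$ is the first element of its gap, which is hole $i$, so again $\beta_i$ is the true letter. Hence $\xi=\xi^*$ and $\bar y=\bar y^*$.

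It follows that $\mathrm{Look}_C$ holds if and only if some $z$ satisfies $\mathrm{Accept}_{\xi^*}(\bar x,\bar y^*,z)$. Short gaps contain only holes, and $\bar y^*$ covers every hole in a regular gap except hole $L+1$. So that hole is the only candidate for $z$, and for it we have $w'=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb-upper}]
Consider the sentence
\[
\exists\bar x\ \bigvee_{C\in\mathcal C}\bigl(\pi_C(\bar x)\wedge\mathrm{Check}_C(\bar x)\wedge\mathrm{Look}_C(\bar x)\bigr).
\]
If it holds in $w$, then some board on $w$ fits some $C$ by Lemma~\ref{lem:objections}, and so $f(w)=1$ by Lemma~\ref{lem:look}. If $f(w)=1$, then the board given by Lemma~\ref{lem:cover} satisfies the corresponding disjunct, by the same two lemmas. So the sentence defines $f$.

It remains to count its quantifiers. Merge the blocks $\forall\bar y$ of $\mathrm{Check}_C$ and $\mathrm{Look}_C$. The guards $\pi_C\wedge H_\omega$ and $\pi_C\wedge G_\xi$ are all mutually exclusive, since $H_\omega$ requires $y_1=\mn$ and $G_\xi$ forbids it. By Lemma~\ref{lem:parallel}, $\pi_C\wedge\mathrm{Check}_C\wedge\mathrm{Look}_C$ therefore has a prenex form with prefix $\forall\bar y\,\exists z$. The $\pi_C$ are mutually exclusive too, so by Lemma~\ref{lem:parallel} the whole disjunction has this prefix. The total is $m+L+1=k$.
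\end{proof}

\subsection{The Lower Bound}

The count~\eqref{eq:crude} is off by a factor of $3/2$ in the exponent, because old extensions are of almost no use to the last quantifier.

\begin{theorem}[Arbitrary Functions --- \emph{Lower Bound}]\label{thm:arb-lower}
Fix $0<\eps<1$. If $n$ is large and $N_k\le(1-\eps)2^n$, then at most $2^{(1-\eps/2)2^n}$ functions on $n$-bit strings are definable with $k$ quantifiers.
\end{theorem}

\begin{proof}
For bounded $k$ this follows from~\eqref{eq:crude}, so let $k$ be large. Fix one of the $2^k$ prefixes. Suppose that the sentence ends with $\exists x_k\,\psi$; the other case follows by negation. Consider the boards with a given type $\tau$ of $x_1,\dots,x_{k-1}$, having $j$ anchors. Every old extension of $\tau$ is realized on every such board. So if $\psi$ contains an old extension of $\tau$, then $\exists x_k\,\psi$ holds on all of them. Otherwise, its behavior on them is determined by which of the $2(j-1)$ new extensions lie in $\psi$.

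This leaves at most $1+2^{2(j-1)}\le2^{1+2(j-1)}$ possibilities for each $\tau$. Hence at most $2^{k+T(k-1)+T'(k)}$ functions are definable. By Lemma~\ref{lem:types}, the exponent is at most $(1+\eps/2)N_k\le(1-\eps/2)2^n$ for large $k$.
\end{proof}

\section{Conclusions \& Open Problems}\label{sec:conclusion}

A sentence with $k$ quantifiers can store about $N_k$ bits, and asymptotically all of them can be spent on the truth table of an arbitrary function. Three quantifier blocks suffice for this. For sparse functions, the cost of verifying one position, $\log n$, is the only term that grows with $n$. We leave the following questions open.
\begin{enumerate}
\item Theorem~\ref{thm:A} does not decide between $Q(n)=k$ and $Q(n)=k+1$ when $N_k/2^n$ is very close to $1$. For large $k$ this concerns at most one $n$, and for almost all $k$ it concerns none. What are the lower-order terms of the threshold?
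\item The two bounds in Theorem~\ref{thm:B} differ by $2\log c+O(1)$. Which is closer to the truth?
\item Can $Q(n,M)$ be determined up to an additive constant for all $M$?
\item How many more quantifiers are needed if only two quantifier blocks are allowed?
\end{enumerate}

\appendix

\section{Deferred Calculations}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
A type consists of the set of variables equal to $\mn$, a sequence of nonempty sets of variables, and the set of variables equal to $\mx$, with a letter attached to each set. Hence
\[
\sum_{k\ge0}T(k)\frac{z^k}{k!}=\frac{(2e^z)^2}{1-2(e^z-1)}=\frac{4e^{2z}}{3-2e^z}.
\]
The only pole in $|z|<2\pi$ is the simple pole at $\rho$, with principal part $3/(\rho-z)$. Subtracting it leaves a function with bounded Taylor coefficients, so $T(k)/k!=3\rho^{-k-1}+O(1)$. Summing over the types of $k-1$ variables, with $j$ the number of anchors, we have $T(k)-T(k-1)=\sum3(j-1)$ and $T'(k)=\sum2(j-1)$. So $T'(k)=\frac23(T(k)-T(k-1))\sim N_k$.
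\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Apply Theorem~\ref{thm:A} with $\eps=1/4$. Call $n$ \emph{critical} if $3/4<N_k/2^n<5/4$ for some $k$. If $n$ is large and not critical, then the first part of the theorem applies to $\kappa(n)$ and the second to $\kappa(n)-1$. This gives both conclusions of part~2 for such $n$. If $n$ is large and critical because of $k$, then the two parts apply to $k+1$ and $k-1$, since $N_{k+1}/N_k\to\infty$. So $Q(n)$ and $\kappa(n)$ both lie in $\{k,k+1\}$.

Stirling's formula gives $\log N_k=k\log(k/(e\rho))+O(\log k)$. Hence $\kappa(n)\sim n/\log n$, and
\[
\kappa(n)\bigl(\log n-\log\log n-\log(e\rho)+o(1)\bigr)=n+O(\log n).
\]
This completes part~1. Each $k$ makes at most one $n$ critical, and only $O(x/\log x)$ values of $k$ are relevant to $n\le x$. This completes part~2.

For part~3, interpolate $\log N_k$ by a smooth function $F$, using the Gamma function. Then $F''(x)\asymp1/x$. For each integer $a\ne0$, van der Corput's second derivative test~\cite[Theorem 2.2]{GK} gives $\sum_{K<k\le K'}e^{2\pi iaF(k)}=O_a(\sqrt K)$ whenever $K'\le2K$. By Weyl's criterion, $\log N_k$ is equidistributed modulo~$1$. Fix $\delta>0$. If $k$ is large and $\log N_k$ is at distance at least $\delta$ from the integers, then Theorem~\ref{thm:A} gives $Q(n)\le k$ for $n=\lfloor\log N_k\rfloor$, and $Q(n)>k$ for all larger $n$. These $k$ have density $1-2\delta$, and $\delta$ is arbitrary.
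\end{proof}

\end{document}
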